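\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\XN}{X^{(N)}}
\newcommand{\YN}{Y^{(N)}}

\title{A short proof of the mean-field limit\\ for large-scale random-access networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cecchi, Borst, van Leeuwaarden and Whiting showed that the buffer occupancy process of a large random-access network converges to the solution of a deterministic initial-value problem, for any interference graph. We give a short, self-contained proof. The distance between the process and its limit is adjusted by a term of order $1/N$ that depends only on time and on the activity state, and is found by inverting one finite matrix. The square of the adjusted distance yields a nonnegative supermartingale, and the theorem follows from a single maximal inequality. The argument covers infinite buffers and all initial distributions, uses neither tightness nor truncation, and gives an error bound. For complete interference graphs, this bound also leads to a short proof that the mean-field and steady-state limits can be interchanged.
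\end{abstract}

\section{Introduction}

\subsection{Background and related work}

In a Carrier-Sense Multiple-Access (CSMA) network, a node waits for a random back-off period before each transmission, and its clock stops while an interfering node is active. If all nodes always have packets, the activity process has a product-form stationary distribution~\cite{BKMS}. If buffers can empty, activity and buffer contents influence each other, and the product form is lost.

Cecchi, Borst, van Leeuwaarden and Whiting~\cite{CBLW} proved that it reappears when the number of nodes $N$ is large. The empirical distribution of the buffer contents then moves $N$ times more slowly than the activity process. In the limit it solves a differential equation whose coefficients are averages under the product-form distribution. This is their main result, Theorem~3.1 in the arXiv version, whose numbering we use. Two methods are available for proving statements of this kind.

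The first is compactness, as developed by Kurtz~\cite{Kurtz} and Hunt and Kurtz~\cite{HK}, and it is the one used in~\cite{CBLW}. One shows that the slow process and the occupation measure of the fast process are jointly tight, passes to the limit in the martingale equations along a subsequence, identifies the limiting occupation measure, and concludes by uniqueness.\footnote{In Appendix~A.3 of the arXiv version of~\cite{CBLW}, the occupation measure is identified from one balance equation per class and the normalization. These are too few in general: a path of three classes has five activity states. The step can be repaired by using one equation per activity state. Our proof does not involve it.}

The second method uses a corrector, that is, a solution of the Poisson equation of the fast process. The work closest to ours is that of Luczak and Norris~\cite{LN}. They construct the corrector by coupling, evaluate it at the current random state, and estimate how much it changes at each jump of the slow variable. A stopping argument, martingale bounds for each coordinate and Gronwall's inequality then give exponential error estimates. Their theorem is finite-dimensional, so infinite buffers call for a truncation. Castiel et al.~\cite{Castiel} use Poisson equations for queue-based CSMA in heavy traffic. Allmeier and Gast~\cite{AG} combine them with generator comparison to find the bias of two-time-scale mean-field models, and apply this to the present network. Their framework is also finite-dimensional, and it uses derivatives of the limiting flow with respect to its initial state.

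\subsection{Key contributions and paper organization}

We keep the Poisson equation and shorten the rest of the second method in two ways. First, we evaluate the corrector along the \emph{deterministic} limit. It then does not react to jumps of the buffer contents, and the drift of the corrected error can be written down in one line. Second, we estimate only one scalar process, the squared $\ell^2$ norm of that error. Its drift is at most a constant times its value, plus a small term. This one inequality replaces the martingale decomposition, the estimates for separate coordinates, the localization, the truncation and the stochastic Gronwall step. The only probabilistic tools are Dynkin's formula and the maximal inequality for supermartingales.

The ingredients have classical origins. Adding a corrector to a Lyapunov function is the perturbed Lyapunov function method~\cite{BP,Kushner}. Attaching the corrector to the limiting solution is how two-scale expansions are formed in homogenization~\cite{BLP}. The linear system that defines our corrector is Howard's value-determination equation~\cite{Howard}. Our contribution is the proof obtained by combining them. No result of~\cite{CBLW} is used.

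Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:general} contains the whole proof of the mean-field limit. Section~\ref{sec:complete} applies the error bound to the steady state of a network with a complete interference graph, and Section~\ref{sec:conclusion} concludes.

\section{Model description}\label{sec:model}

The model is that of~\cite{CBLW}. There are $N$ nodes in classes $c=1,\dots,C$. Class $c$ has $N_c\ge1$ nodes, and $p_{c,N}=N_c/N$. We assume throughout that $p_{c,N}\to p_c>0$ as $N\to\infty$.

\medskip\noindent
{\it Interference graph.} Let $G$ be a graph on the classes. Two nodes cannot transmit together if their classes are equal or adjacent. The activity states thus form the set $\Omega\subseteq\{0,1\}^C$ of indicator vectors of independent sets of $G$. We write $0$ for the idle state, $e_c$ for the $c$-th unit vector, and $\Omega_{-c}$ for the set of states in which class $c$ and all its neighbors are inactive.

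\medskip\noindent
{\it Network dynamics.} Fix $\lambda_c,\nu_c,\mu_c>0$. Each class-$c$ node has an infinite buffer and receives packets at rate $\lambda_c/N_c$. While its buffer is nonempty and the activity state is in $\Omega_{-c}$, it completes a back-off at rate $\nu_c/N_c$. It then removes one packet from the buffer and starts a transmission, which ends at rate $\mu_c$. All clocks are exponential and independent.

\medskip\noindent
{\it The population process.} Let $\XN_{c,n}(t)$ be the fraction of class-$c$ nodes with $n$ buffered packets at time $Nt$, and let $\YN(t)$ be the activity state at that time. Let $E$ be the set of nonnegative arrays $x=(x_{c,n})_{1\le c\le C,\,n\ge0}$ with $\sum_nx_{c,n}\le1$ for every $c$. Let $E^1$ be the subset on which all these sums equal one. Both sets carry the product topology. With $e_{c,n}$ denoting the unit arrays, the Markov chain $(\XN,\YN)$ jumps from $(y,\omega)\in E^1\times\Omega$ to
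\begin{equation}\label{eq:rates}
\begin{array}{lll}
\big(y+(e_{c,n+1}-e_{c,n})/N_c,\ \omega\big) & \text{at rate } N\lambda_cy_{c,n}, & n\ge0,\\[3pt]
\big(y+(e_{c,n-1}-e_{c,n})/N_c,\ \omega+e_c\big) & \text{at rate } N\nu_cy_{c,n}\ind{\omega\in\Omega_{-c}}, & n\ge1,\\[3pt]
\big(y,\ \omega-e_c\big) & \text{at rate } N\mu_c\omega_c. &
\end{array}
\end{equation}
Define
\[
F(x,\omega)=\sum_c\frac1{p_c}\Big(\lambda_c\sum_{n\ge0}x_{c,n}(e_{c,n+1}-e_{c,n})
+\nu_c\ind{\omega\in\Omega_{-c}}\sum_{n\ge1}x_{c,n}(e_{c,n-1}-e_{c,n})\Big),
\]
and let $F_N$ be the same expression with $p_{c,N}$ in place of $p_c$. Then $F_N$ is the drift of $\XN$. For each $\omega$, the maps $F(\cdot,\omega)$ and $F_N(\cdot,\omega)$ are bounded linear operators on $\ell^1$ and on $\ell^2$, uniformly in $N$.

\medskip\noindent
{\it The saturated network.} Holding the population fixed at $x\in E$ gives the following generator for the activity process, in unscaled time:
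\[
L_xf(\omega)=\sum_{c:\,\omega\in\Omega_{-c}}\nu_c(1-x_{c,0})\big(f(\omega+e_c)-f(\omega)\big)
+\sum_{c:\,\omega_c=1}\mu_c\big(f(\omega-e_c)-f(\omega)\big).
\]
Put $\sigma_c=\nu_c/\mu_c$, and let $\pi_x$ be the probability distribution on $\Omega$ with
\[
\pi_x(\omega)\propto\prod_{c:\,\omega_c=1}\sigma_c(1-x_{c,0}).
\]
For $\omega\in\Omega_{-c}$ we have $\pi_x(\omega)\nu_c(1-x_{c,0})=\pi_x(\omega+e_c)\mu_c$. This is detailed balance, so
\begin{equation}\label{eq:inv}
\sum_\omega\pi_x(\omega)L_xf(\omega)=0\qquad\text{for all }f:\Omega\to\mathbb R.
\end{equation}

\section{Overview of the main results}\label{sec:results}

The limit is described by the initial-value problem
\begin{equation}\label{eq:ivp}
\frac{dx(t)}{dt}=H(x(t)),\qquad x(0)=x^\infty,\qquad\text{where } H(x)=\sum_\omega\pi_x(\omega)F(x,\omega).
\end{equation}
Thus $H$ is $F$ with $\ind{\omega\in\Omega_{-c}}$ replaced by $\pi_x(\Omega_{-c})$, exactly as in~\cite{CBLW}. A solution is a path in $E$ that satisfies~\eqref{eq:ivp} in each coordinate.

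We write $\|\cdot\|$ for the $\ell^2$ norm and $\|\cdot\|_1$ for the $\ell^1$ norm, and set
\[
\delta_N=N^{-1/2}+\max_c|p_{c,N}-p_c|.
\]
The letter $K$ denotes a finite constant that may change from line to line. It depends only on $G$, the parameters $\lambda_c,\nu_c,\mu_c$, and $\inf_{c,N}p_{c,N}$.

\begin{theorem}\label{thm:main}
For every $x^\infty\in E^1$, problem~\eqref{eq:ivp} has a unique solution $x(\cdot)$, which is continuous and stays in $E^1$. For every $N$, every initial state of the network, and all $T,\varepsilon>0$,
\begin{equation}\label{eq:bound}
\PP\Big\{\sup_{t\le T}\|\XN(t)-x(t)\|\ge\varepsilon\Big\}
\le\frac{Ke^{KT}}{\varepsilon^2}\Big(\|\XN(0)-x^\infty\|^2+\delta_N^2\Big).
\end{equation}
In particular, if $\XN(0)\to x^\infty$ in the product topology, then $\XN\Rightarrow x$ in the Skorohod space $D_{E^1}[0,\infty)$.
\end{theorem}

This is~\cite[Theorem~3.1]{CBLW}, with the estimate~\eqref{eq:bound} added. There is no stability or moment assumption, and the initial activity state is arbitrary.

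The constant in~\eqref{eq:bound} does not depend on $x^\infty$, so the estimate can also be applied to a network started in equilibrium. This gives a new proof of the interchange of limits in~\cite[Theorem~3.3]{CBLW}. Let $\rho=\sum_c\lambda_c/\mu_c$.

\begin{theorem}\label{thm:stat}
Suppose that $G$ is complete and $\max_c\lambda_c/\nu_c<1-\rho$. Put
\[
\xi_c=\frac{\lambda_c}{\nu_c(1-\rho)},\qquad x^*_{c,n}=(1-\xi_c)\xi_c^n.
\]
Then the network is positive recurrent for every $N$, and its stationary population vector satisfies $\XN_*\Rightarrow x^*$ as $N\to\infty$.
\end{theorem}

\section{Mean-field limit in a general framework}\label{sec:general}

We prove Theorem~\ref{thm:main} in three steps: we solve the initial-value problem, define the corrector, and compute the drift of the corrected error.

\subsection{The initial-value problem}

\begin{lemma}\label{lem:ivp}
For $x^\infty\in E^1$, problem~\eqref{eq:ivp} has a unique solution. It stays in $E^1$ and is continuously differentiable in $\ell^1$, hence in $\ell^2$, with derivative bounded by $K$.
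\end{lemma}

\begin{proof}
Each $\pi_x(\omega)$ is a ratio of polynomials in $(x_{c,0})_c\in[0,1]^C$ whose denominator is at least one. So $H$ is bounded and Lipschitz on $E$ for $\|\cdot\|_1$, which gives uniqueness. For existence, let $\kappa=\max_c(\lambda_c+\nu_c)/p_c$. The map $\Phi(x)=x+H(x)/\kappa$ preserves nonnegativity and the sum within each class, so it sends $E^1$ to itself. Problem~\eqref{eq:ivp} is equivalent to
\[
x(t)=e^{-\kappa t}x^\infty+\int_0^t\kappa e^{-\kappa(t-s)}\Phi(x(s))\,ds.
\]
For a path in $E^1$, the right side is an average of points of $E^1$, a closed convex subset of $\ell^1$. The Picard iterates started from the constant path therefore stay in $E^1$. Since $\Phi$ is Lipschitz, they converge in $\ell^1$, uniformly on bounded intervals, to a solution with the stated properties.
\end{proof}

\subsection{The corrector}

In the next lemma $L_x$ acts on the variable $\omega$, in each coordinate of $g$.

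\begin{lemma}\label{lem:corr}
There is a function $g:E\times\Omega\to\ell^2$ such that
\begin{equation}\label{eq:poisson}
L_xg(x,\omega)=F(x,\omega)-H(x).
\end{equation}
Along every solution from Lemma~\ref{lem:ivp}, the map $t\mapsto g(x(t),\omega)$ is continuously differentiable, and both it and its derivative have norm at most $K$.
\end{lemma}

\begin{proof}
Define the $|\Omega|\times|\Omega|$ matrix $M_x$ by $M_xf(\omega)=L_xf(\omega)+f(0)$. By~\eqref{eq:inv},
\begin{equation}\label{eq:avg}
\sum_\omega\pi_x(\omega)M_xf(\omega)=f(0).
\end{equation}
Suppose $M_xf=0$. Then $f(0)=0$ by~\eqref{eq:avg}, and so $L_xf=0$. If $\omega$ maximizes $f$, all terms of $L_xf(\omega)$ are nonpositive and must vanish. Hence $\omega-e_c$ also maximizes $f$ whenever $\omega_c=1$. Switching off the classes one by one gives $\max f=f(0)=0$. The same holds for $-f$, so $f=0$ and $M_x$ is invertible. Set
\[
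g(x,\omega)=\sum_{\omega'}M_x^{-1}(\omega,\omega')F(x,\omega').
\]
Then $L_xg(x,\omega)+g(x,0)=F(x,\omega)$, and~\eqref{eq:avg} gives $g(x,0)=H(x)$. This is~\eqref{eq:poisson}. By Cramer's rule, the entries of $M_x^{-1}$ are rational functions of $(x_{c,0})_c$ with no pole on the compact cube $[0,1]^C$. They are therefore bounded, with bounded continuous derivatives. The last assertion follows from Lemma~\ref{lem:ivp} and the linearity of $F$.
\end{proof}

\subsection{Derivation of the mean-field limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x=x(t)$ be the solution from Lemma~\ref{lem:ivp}. For a state $(y,\omega)$ of the network, define the corrected error
\[
z=z(t,y,\omega)=y-x(t)-\frac1N\,g(x(t),\omega).
\]
It differs from $y-x$ by at most $K/N$ in norm. Let $\cA$ be $\partial/\partial t$ plus the generator with rates~\eqref{eq:rates}. Under these rates $y$ has drift $F_N(y,\omega)$, and $\omega$ jumps according to $NL_y$. Hence
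\begin{align*}
\cA z&=F_N(y,\omega)-H(x)-L_yg(x,\omega)-\frac1N\frac{d}{dt}g(x,\omega)\\
&=\big(F_N(y,\omega)-F(x,\omega)\big)+(L_x-L_y)g(x,\omega)-\frac1N\frac{d}{dt}g(x,\omega),
\end{align*}
where the second line uses~\eqref{eq:poisson}. The first term has norm at most $K(\|y-x\|+\delta_N)$. The second has norm at most $K\|y-x\|$, because $g$ is bounded and the rates of $L_x$ and $L_y$ differ by at most $\max_c\nu_c|x_{c,0}-y_{c,0}|$. The third has norm at most $K/N$. Thus
\[
\|\cA z\|\le K(\|z\|+\delta_N).
\]

Now put $V=\|z\|^2+\delta_N^2$. Every jump $\Delta z$ has norm at most $K/N$, and the total jump rate is at most $KN$. Expanding $\|z+\Delta z\|^2$ gives
\begin{equation}\label{eq:key}
\cA V=2\langle z,\cA z\rangle+\sum_{\text{jumps}}\text{rate}\cdot\|\Delta z\|^2
\le K\|z\|(\|z\|+\delta_N)+\frac KN\le K_0V
\end{equation}
for a constant $K_0$ of the same kind as $K$. For fixed $N$, the jump rates, $V$ and $\partial V/\partial t$ are bounded. By Dynkin's formula and~\eqref{eq:key},
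\[
S(t)=e^{-K_0t}\,V\big(t,\XN(t),\YN(t)\big)
\]
is a nonnegative right-continuous supermartingale. The maximal inequality gives $\PP\{\sup_tS(t)\ge a\}\le S(0)/a$ for all $a>0$. Since
\[
\|y-x\|^2\le KV\qquad\text{and}\qquad V\le K(\|y-x\|^2+\delta_N^2),
\]
the choice $a=e^{-K_0T}\varepsilon^2/K$ proves~\eqref{eq:bound}.

Finally, suppose $\XN(0)\to x^\infty\in E^1$ in each coordinate. By Scheff\'e's lemma the convergence holds in $\ell^1$, hence in $\ell^2$. Also $\delta_N\to0$. So~\eqref{eq:bound} shows that $\XN\to x$ in probability, uniformly on bounded intervals, in the norm $\|\cdot\|$. Norm convergence implies convergence in the product topology, and weak convergence in $D_{E^1}[0,\infty)$ follows.
\end{proof}

\section{The complete interference graph case}\label{sec:complete}

This section proves Theorem~\ref{thm:stat}, whose hypotheses we now assume. The proof in~\cite{CBLW} rests on a global stability result from~\cite{Thesis}, on the stability condition and the pseudo-conservation law for polling systems~\cite{Down,BW}, and on a tightness argument. We use two direct drift computations and~\eqref{eq:bound}.

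Here $\Omega_{-c}=\{0\}$ for every $c$. Define
\[
\beta(x)=\pi_x(0)=\frac1{1+\sum_c\sigma_c(1-x_{c,0})},\qquad
m(x)=\sum_{c,n}nx_{c,n},\qquad
d_{c,k}(x)=\sum_{n\ge k}x_{c,n}-\xi_c^k.
\]
On $E^1$ we have $d_{c,0}=0$ and $x_{c,n}-x^*_{c,n}=d_{c,n}-d_{c,n+1}$. Since $\sum_c\sigma_c\xi_c=\rho/(1-\rho)$, we also have $\beta^*:=\beta(x^*)=1-\rho$.

\subsection{Global stability}

We follow the $\ell^1$ distance between tail distributions, a device familiar from the supermarket model~\cite{Mitz}.

\begin{lemma}\label{lem:stab}
For each $k\ge1$ there is a constant $K_k$ such that, for every solution of~\eqref{eq:ivp} in $E^1$ and every $c$,
\[
\int_0^\infty|d_{c,k}(x(t))|\,dt\le K_k\big(1+m(x(0))\big).
\]
\end{lemma}

\begin{proof}
We may assume that $m=m(x(0))$ is finite. We omit the argument $x(t)$. For $n\ge1$, equation~\eqref{eq:ivp} gives $p_c\dot d_{c,n}=\lambda_cx_{c,n-1}-\nu_c\beta x_{c,n}$. Since $\lambda_cx^*_{c,n-1}=\nu_c\beta^*x^*_{c,n}$, this reads
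\[
p_c\dot d_{c,n}=\lambda_c(d_{c,n-1}-d_{c,n})+\nu_c\beta(d_{c,n+1}-d_{c,n})+\nu_c(\beta^*-\beta)x^*_{c,n}.
\]
Hence, for almost every $t$,
\[
p_c\frac{d}{dt}|d_{c,n}|\le\lambda_c(|d_{c,n-1}|-|d_{c,n}|)+\nu_c\beta(|d_{c,n+1}|-|d_{c,n}|)+\nu_c|\beta-\beta^*|x^*_{c,n}.
\]
Integrate over $[0,T]$ and sum over $n\ge k$. The sums telescope, and $d_{c,n}\to0$ boundedly as $n\to\infty$. At time zero, $\sum_n|d_{c,n}|\le K(1+m)$. We obtain
\begin{equation}\label{eq:tail}
\nu_c\int_0^T\beta|d_{c,k}|\,dt\le K(1+m)+\lambda_c\int_0^T|d_{c,k-1}|\,dt+\nu_c\xi_c^k\int_0^T|\beta-\beta^*|\,dt.
\end{equation}
Let $J=\int_0^T\beta\sum_c\sigma_c|d_{c,1}|\,dt$. Since $\beta^*-\beta=\beta\beta^*\sum_c\sigma_cd_{c,1}$, the last integral in~\eqref{eq:tail} is at most $(1-\rho)J$. Take $k=1$ in~\eqref{eq:tail}, divide by $\mu_c$ and sum over $c$. This gives $J\le K(1+m)+\rho J$, so $J\le K(1+m)$ uniformly in $T$. As $\beta\ge1/(1+\sum_c\sigma_c)$, the lemma now follows from~\eqref{eq:tail} by induction on $k$.
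\end{proof}

Each $d_{c,k}(x(t))$ is Lipschitz in $t$. The lemma therefore also shows that $x(t)\to x^*$ whenever $m(x(0))<\infty$.

\subsection{Positive recurrence}

We use Foster's criterion in the following form. Consider an irreducible chain on a countable space with bounded jump rates. Suppose a function $U\ge0$ has drift at most $b-f$, where $b$ is a constant and $f\ge0$ has finite sublevel sets. Then the chain is positive recurrent, and the stationary mean of $f$ is at most $b$. This is \cite[Theorems~11.3.4 and~14.3.7]{MT}, applied to the uniformized chain.

\begin{lemma}\label{lem:rec}
For every $N$ the network is positive recurrent, and $\EE\,m(\XN_*)\le K$.
\end{lemma}

\begin{proof}
Work in unscaled time with the buffer contents $Q_{c,j}$, $1\le j\le N_c$, and the activity state $\omega$. This chain is irreducible, because every state communicates with the empty idle state. Put
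\[
I=\ind{\omega=0},\qquad B=\sum_{c,j}\frac{Q_{c,j}}{\mu_c},\qquad W=B+\sum_c\frac{\omega_c}{\mu_c},\qquad
U=W^2+\sum_{c,j}\frac{N_cQ_{c,j}^2}{\mu_c\nu_c}.
\]
A back-off leaves the expected workload $W$ unchanged, so $W$ has drift $\rho-1+I$. Its jumps, the total jump rate and $W-B$ are all bounded by $K$. Hence $W^2$ has drift at most $2B(\rho-1+I)+K$. The drift of $N_cQ_{c,j}^2$ is at most $2Q_{c,j}(\lambda_c-\nu_cI)+\lambda_c+\nu_c$. On adding, the terms with $I$ cancel, and $U$ has drift at most
\[
KN-2\sum_{c,j}\frac{Q_{c,j}}{\mu_c}\Big(1-\rho-\frac{\lambda_c}{\nu_c}\Big).
\]
The factors in parentheses are positive by assumption. Foster's criterion gives positive recurrence and $\EE\sum_{c,j}Q_{c,j}\le KN$ in stationarity. Finally, $m(\XN_*)=\sum_{c,j}Q_{c,j}/N_c$ and $N_c\ge N/K$.
\end{proof}

\subsection{Interchange of limits}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Start the network in stationarity, and let $x(\cdot)$ solve~\eqref{eq:ivp} with the random initial value $\XN(0)$. Fix $T$ and put $R_N=\sup_{t\le T}\|\XN(t)-x(t)\|$. This variable is at most $2C$. Applying~\eqref{eq:bound} conditionally on the initial state therefore gives $\EE R_N\to0$. On $E^1$, the function $d_{c,k}$ is $k$-Lipschitz for $\|\cdot\|$, since it equals $1-\xi_c^k-\sum_{n<k}x_{c,n}$. By stationarity and Lemmas~\ref{lem:stab} and~\ref{lem:rec},
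\[
\EE|d_{c,k}(\XN_*)|=\frac1T\int_0^T\EE|d_{c,k}(\XN(t))|\,dt\le\frac{K_k(1+K)}{T}+k\,\EE R_N.
\]
Let $N\to\infty$ and then $T\to\infty$. Every $d_{c,k}(\XN_*)$ tends to zero in mean, so every coordinate of $\XN_*$ converges in mean to the corresponding coordinate of $x^*$. Hence $\XN_*\Rightarrow x^*$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The mean-field limit of~\cite{CBLW} follows from the single inequality~\eqref{eq:key}. The interference graph enters its proof only through the invariant distribution $\pi_x$ and the fact that transmissions can end one at a time until the network is idle. The two drift computations of Section~\ref{sec:complete} do use completeness of the graph, and we make no claim about the interchange of limits for other graphs.

\end{document}
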